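\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\RHom}{\mathrm{RHom}^{\bullet}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Lines and the derived category of the Godeaux surface]{On the lines and the derived category of the classical Godeaux surface}
\author{Claude}
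\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning, Graf von Bothmer and Sosna proved with the help of computer algebra that the classical Godeaux surface has an exceptional sequence of $11$ line bundles, which is of maximal length and has a nonzero orthogonal. We give a short proof by hand. We write down a different sequence in the standard coordinates of the $E_8$-lattice and obtain all the required vanishing from the fifteen curves which are images of lines on the Fermat quintic.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

An exceptional sequence on a smooth complex projective variety can span the rational cohomology and still fail to generate the bounded derived category of coherent sheaves. The first example is due to B\"ohning, Graf von Bothmer and Sosna \cite{BBS}. It lives on the classical Godeaux surface, a free quotient of the Fermat quintic in $\PP^3$ by $\ZZ/5\ZZ$, and it disproved Kuznetsov's Nonvanishing Conjecture \cite[Conj.~9.1]{Kuz}. Examples on other surfaces followed, see for instance \cite{AO}, \cite{GS}, \cite{BBKS}, \cite{Coughlan}, \cite{Krah}. The original one has been used to construct phantom categories \cite{GO} and to refute the Jordan--H\"older property \cite{BBS2}, and it appears again in recent work on t-structures \cite{KLP}. The purpose of this paper is to give a short proof of the main theorem of \cite{BBS}:
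\smallskip

\noindent
\textbf{Theorem \ref{tMain}.}
\textit{The classical Godeaux surface $X$ carries an exceptional sequence of line bundles $(\cL_1,\dots,\cL_{11})$, and no longer exceptional sequence of any kind. Its right orthogonal $\cA$ is nonzero and gives a semi-orthogonal decomposition}
\[
\Db(X)=\langle \cA,\cL_1,\dots,\cL_{11}\rangle .
\]

Finding eleven classes with the right Euler characteristics is a problem in lattice theory, and it is now understood for all surfaces with $p_g=q=0$ \cite{Vial}. The difficulty is to show that certain line bundles of canonical degree $1$ and $2$ have no sections. In \cite{BBS} this is done by classifying all curves of degree $1$ on $X$, which requires Reid's description of invariant elliptic quintics and a Gr\"obner basis computation. The degree $2$ cases are reduced, through the Campedelli model, to interpolation problems checked by machine, and two unwanted sections are removed by torsion twists. We know of no other proof in the literature.

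We choose a different sequence, for which none of these steps is needed. The lines on the Fermat quintic give fifteen rational curves on $X$. Their classes split $K_X^{\perp}\otimes\QQ$ into two orthogonal four-dimensional spaces $U$ and $V$. If a root $\alpha\in K_X^\perp$ has a short projection to $V$, or lies in $V$, then a sum of five squares shows that $K_X+\alpha$ is negative on one of these curves, and so is not effective. Of the $55$ pairs in our sequence, $50$ are settled by this observation. The other five are settled by restricting to one of the fifteen curves.

From \cite{BBS} we take the plan of first solving the numerical problem in the lattice $\mathbf{1}\oplus(-E_8)$. The fifteen curves and their intersection numbers also appear there; the lines themselves are classical, see \cite{SSvL}. We prove what we need about them. Excluding sections by means of negative curves is a standard device, compare \cite{AO}. The pattern of degrees in our sequence was found with the toric systems of Hille and Perling \cite{HP}, which play no role in the proof.

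Section \ref{sLattice} recalls the invariants of $X$ and shows that an exceptional sequence has length at most $11$ and is never full. Section \ref{sLines} describes the lines. In Section \ref{sE8} we choose coordinates adapted to them and list eleven classes. Section \ref{sVanishing} contains the vanishing result, and Section \ref{sSequence} the proof of the theorem.

\section{The Picard lattice and the K-theory of $X$}\label{sLattice}

Fix a primitive fifth root of unity $\xi$ and put
\[
Y=\{x_1^5+x_2^5+x_3^5+x_4^5=0\}\subset\PP^3,\qquad
\sigma(x)=(\xi x_1:\xi^2x_2:\xi^3x_3:\xi^4x_4).
\]
The group $G=\langle\sigma\rangle\simeq\ZZ/5\ZZ$ acts freely on $Y$, because its fixed points in $\PP^3$ are the coordinate points. The classical Godeaux surface is the quotient $p\colon Y\to X=Y/G$. We write $K=K_X$ and call $K\cdot D$ the \emph{degree} of a divisor $D$. For the general facts on surfaces used below see \cite{BHPV}.

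We have $\omega_Y=\cO_Y(1)$, $K_Y^2=\chi(\cO_Y)=5$ and $q(Y)=0$. Hence $K$ is ample, $K^2=\chi(\cO_X)=1$ and $p_g(X)=q(X)=0$. It follows that $\Pic(X)=H^2(X,\ZZ)$, and Noether's formula gives $b_2(X)=9$. By Poincar\'e duality and the Hodge index theorem, the group $N(X)=\Pic(X)/(\mathrm{tors})$ of numerical classes is a unimodular lattice of signature $(1,8)$. Since $K^2=1$, it splits as
\[
N(X)=\ZZ K\oplus\Lambda,\qquad \Lambda=K^{\perp}.
\]
On $\Lambda_\QQ=\Lambda\otimes\QQ$ we use the \emph{positive} definite form $(y,z)=-y\cdot z$ and write $|y|^2=(y,y)$. A \emph{root} is a vector $\alpha\in\Lambda$ with $|\alpha|^2=2$. The Riemann--Roch formula reads
\begin{equation}\label{eRR}
\chi(dK+y)=1+\tfrac12\bigl(d^2-d-|y|^2\bigr)\qquad(d\in\ZZ,\ y\in\Lambda).
\end{equation}
In particular, the unimodular rank $8$ lattice $\Lambda$ is even.

Recall that objects $E_1,\dots,E_n$ of $\Db(X)$ form an \emph{exceptional sequence} if $\RHom(E_i,E_i)=\CC$ for all $i$ and $\RHom(E_j,E_i)=0$ for $i<j$. The sequence is \emph{full} if it generates $\Db(X)$ as a triangulated category. The following is well known.

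\begin{prop}\label{pBound}
An exceptional sequence in $\Db(X)$ has length at most $11$ and is not full.
\end{prop}

\begin{proof}
By Hirzebruch--Riemann--Roch, the Euler form factors through the Chern character $\ch\colon \mathrm{K}_0(X)\to H^{\mathrm{even}}(X,\QQ)\simeq\QQ^{11}$. The matrix $(\chi(E_i,E_j))$ is unitriangular, so the $\ch(E_i)$ are linearly independent and $n\le 11$. If the sequence were full, the $[E_i]$ would generate $\mathrm{K}_0(X)$, and $\ch$ would be injective. But the connected cyclic \'etale cover $p$ provides a nontrivial torsion line bundle $\cT$ on $X$. We have $\ch(\cT)=\ch(\cO_X)$, while $[\cT]\neq[\cO_X]$ because their determinants differ.
\end{proof}

\section{The fifteen lines on $X$}\label{sLines}

Each of the choices
\[
(a,b,c,d)=(1,2,3,4),\quad(1,3,2,4),\quad(1,4,2,3)
\]
defines a family of $25$ lines on $Y$:
\[
l(m,n)=\{x_b=-\xi^mx_a,\ \ x_d=-\xi^nx_c\},\qquad m,n\in\ZZ/5\ZZ .
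\]
For $k\in\ZZ/5\ZZ$ we denote the curve $p(l(0,k))$ by $L_k$, $L'_k$ and $M_k$ in the first, second and third family respectively. As in \cite{BBS}, these fifteen curves are called the \emph{lines} on $X$. The map
\[
g(x)=(x_1:x_2:\xi x_3:\xi x_4)
\]
preserves $Y$ and commutes with $\sigma$. We also write $g$ for the induced automorphism of $X$ and for the induced isometry of $\Lambda$.

\begin{lem}\label{lLines}
The lines on $X$ have the following properties.
\begin{itemize}
\item[(1)] Each is a smooth rational curve of degree $1$ and self-intersection $-3$. Two different lines of the same family have intersection number $2$.
\item[(2)] $L_k+L'_k=2K$ in $N(X)$.
\item[(3)] The automorphism $g$ preserves each $L_k$ and permutes the five $M_k$ cyclically.
\end{itemize}
\end{lem}

\begin{proof}
(1) Two different lines $l(m,n)$ and $l(m',n')$ of one family meet if and only if $m=m'$ or $n=n'$. The map $\sigma$ adds $(b-a,d-c)$ to $(m,n)$, and this shift is $(1,1)$, $(2,2)$ and $(3,1)$ in the three families. So each value of $m$ and each value of $n$ occurs exactly once in a $G$-orbit. Therefore an orbit consists of five disjoint lines, and every other line of the family meets exactly two of them. Since $p$ is \'etale, it maps each line isomorphically onto its image. The projection formula gives the degree $1$ and the intersection number $2$, and adjunction gives the self-intersection $-3$.

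(2) In the first two families, the orbit of $l(0,k)$ consists of the lines with $n-m=k$. These ten distinct lines lie on the quadric $x_1x_4=\xi^kx_2x_3$, which cuts out a curve of degree $10$ on $Y$. Hence $p^*(L_k+L_k')\in|2K_Y|$, and $K_Y=p^*K$.

(3) The map $g$ preserves every line of the first family. In the third family it adds $(1,1)$ to $(m,n)$, and $(1,1)$ is not a multiple of $(3,1)$ modulo $5$.
\end{proof}

Define vectors $u_k,v_k\in\Lambda$ by $L_k=K+u_k$ and $M_k=K+v_k$. By Lemma \ref{lLines}(2), the classes of the fifteen lines are
\begin{equation}\label{eLines}
K+u_k,\qquad K-u_k,\qquad K+v_k\qquad(k\in\ZZ/5\ZZ).
\end{equation}
Let $U$ and $V$ be the subspaces of $\Lambda_\QQ$ spanned by the $u_k$ and by the $v_k$. We write $y_U$ and $y_V$ for the orthogonal projections of a vector $y$ to them.

\begin{prop}\label{pSquares}
The spaces $U$ and $V$ have dimension $4$ and are orthogonal complements of each other. We have $\sum_k u_k=\sum_k v_k=0$, and for all $y\in\Lambda_\QQ$
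\begin{equation}\label{eSquares}
\sum_k(y,u_k)^2=5\,|y_U|^2,\qquad \sum_k(y,v_k)^2=5\,|y_V|^2 .
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lLines}(1) gives $|u_k|^2=4$ and $(u_j,u_k)=-1$ for $j\ne k$. This Gram matrix has rank $4$ and kernel spanned by $(1,1,1,1,1)$, so $\dim U=4$ and $\sum_k u_k=0$. The identity $\sum_k(y,u_k)u_k=5y_U$ holds for $y=u_j$ and for $y\in U^\perp$, hence for all $y$. Pairing it with $y$ gives the first formula in \eqref{eSquares}. The same argument applies to the $v_k$. Finally, $(u_j,v_k)$ does not depend on $k$ by Lemma \ref{lLines}(3), so it is zero because $\sum_k v_k=0$.
\end{proof}

\section{Eleven classes in $E_8$-coordinates}\label{sE8}

We use two classical facts. First, every positive definite even unimodular lattice of rank $8$ is isometric to
\begin{equation}\label{eE8}
E_8=\Bigl\{\sum_{i=1}^8 c_ie_i \Bigm| (c_i)\in\ZZ^8\cup\bigl(\ZZ+\tfrac12\bigr)^8,\ \sum_{i=1}^8 c_i\in2\ZZ\Bigr\},
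\end{equation}
where $e_1,\dots,e_8$ are orthonormal \cite[Ch.~V]{Serre}. Second, the Weyl group of $E_8$ is transitive on the vectors of square $4$. Indeed, every orbit contains a dominant weight, and $2e_8$ is the only dominant weight of square $4$, see \cite[Planche~VII]{Bourbaki}.

\begin{lem}\label{lCoordinates}
There is an orthonormal basis $e_1,\dots,e_8$ of $\Lambda_\QQ$ in which $\Lambda$ is given by \eqref{eE8}, $u_0=2e_8$, and $U$ is spanned by
\[
s=e_1+\dots+e_5,\quad e_6,\quad e_7,\quad e_8 .
\]
\end{lem}

\begin{proof}
The two facts give a basis with the first two properties. These properties are unaffected by permuting $e_1,\dots,e_7$ or by changing an even number of their signs.

By Lemma \ref{lLines}(3), the isometry $g$ has order exactly $5$ and fixes $e_8$. So it permutes the roots with last coordinate $1$, which are the $e_8\pm e_i$ with $i\le7$. Thus $g$ is a signed permutation of $e_1,\dots,e_7$ of order $5$. After renumbering, it permutes the pairs $\pm e_1,\dots,\pm e_5$ cyclically and fixes $e_6$ and $e_7$. Replace $e_i$ by $g^{i-1}e_1=\pm e_i$ for $2\le i\le5$, and change the sign of $e_7$ if this is needed to make the number of sign changes even. The fixed space of $g$ is now spanned by $s,e_6,e_7,e_8$. It contains the four-dimensional space $U$, so it equals $U$.
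\end{proof}

Fix such a basis. We define classes $D_i=d_iK+y_i\in N(X)$ by the following table; each $y_i$ lies in $\Lambda$ by \eqref{eE8}.
\begin{equation}\label{eTable}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
i & d_i & y_i\\ \hline
1,\dots,5 & 1 & e_i+e_8\\
6 & 0 & 0\\
7 & 1 & \frac12(s+e_6-e_7+3e_8)\\
8 & 1 & \frac12(s-e_6+e_7+3e_8)\\
9 & 0 & \frac12(s+e_6+e_7+e_8)\\
10 & 0 & \frac12(s-e_6-e_7+e_8)\\
11 & 1 & 2e_8
\end{array}
\end{equation}
Note that $D_6=0$ and that $D_{11}=K+u_0$ is the class of the line $L_0$. The pairs $i<j$ with $d_i<d_j$ are
\begin{equation}\label{eFive}
(6,7),\quad(6,8),\quad(9,11),\quad(10,11),\quad(6,11).
\end{equation}

\begin{definition}
A root $\alpha$ is \emph{good} if $|\alpha_V|^2<1$ or $\alpha\in V$.
\end{definition}

The negative of a good root is again good.

\begin{lem}\label{lDifferences}
If $i<j$ and $(i,j)$ is not one of the five pairs \eqref{eFive}, then $y_i-y_j$ is a good root.
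\end{lem}

\begin{proof}
If neither index lies in $\{7,8,9,10\}$, the difference is $e_i-e_j$ or $e_i\pm e_8$. If exactly one does, all eight coordinates of the difference are $\pm\frac12$. If both do, the difference is $e_6\pm e_7$, $e_8\pm e_6$ or $e_8\pm e_7$. So it is always a root.

The vectors $y_6,\dots,y_{11}$ lie in $U$. For $i\le5$ we have $(y_i)_V=e_i-\frac15s$, which has square $\frac45$. Hence $|(y_i-y_j)_V|^2\le\frac45$ if $j\ge6$. If $j\le5$, then $y_i-y_j=e_i-e_j$ lies in $U^\perp=V$.
\end{proof}

\section{Vanishing for good roots}\label{sVanishing}

We call a sheaf \emph{acyclic} if all its cohomology groups, including $H^0$, are zero.

\begin{prop}\label{pVanishing}
Let $\alpha$ be a good root. Then every line bundle on $X$ of numerical class $\alpha$ or $K+\alpha$ is acyclic.
\end{prop}

\begin{proof}
By \eqref{eRR} these bundles have Euler characteristic $0$. Their Serre duals have class $K-\alpha$ or $-\alpha$, so they are bundles of the same kind for the good root $-\alpha$. It is therefore enough to show that, for every good root $\alpha$, no effective divisor has class $\alpha$ or $K+\alpha$. For $\alpha$ this is clear, since it is a nonzero class of degree $0$ and $K$ is ample.

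Suppose that $C$ is an effective divisor of class $K+\alpha$. It has degree $1$, so it is a reduced irreducible curve. It is not one of the lines, because $C^2=-1$. So for each line, of class $K+w$ say, we have
\[
0\le C\cdot(K+w)=1-(\alpha,w).
\]
By \eqref{eLines} this means that
\[
|(\alpha,u_k)|\le1\quad\text{and}\quad(\alpha,v_k)\le1\qquad\text{for all }k .
\]
The first inequality and \eqref{eSquares} give $|\alpha_U|^2\le1$, that is, $|\alpha_V|^2\ge1$. As $\alpha$ is good, it must lie in $V$. By Proposition \ref{pSquares}, the five integers $(\alpha,v_k)$ then have sum $0$, and their squares have sum $10$. By the Cauchy--Schwarz inequality each square is at most $2\cdot 4=8$, so the squares are $4,4,1,1,0$ in some order. The second inequality forces both integers of square $4$ to be $-2$. Then the sum of the five integers is at most $-2$, a contradiction.
\end{proof}

\section{The exceptional sequence}\label{sSequence}

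\begin{thm}\label{tMain}
Let $X$ be the classical Godeaux surface. Put $\cL_6=\cO_X$ and $\cL_{11}=\cO_X(L_0)$, and for $i\ne6,11$ let $\cL_i$ be any line bundle with the numerical class $D_i$ of \eqref{eTable}. Then $(\cL_1,\dots,\cL_{11})$ is an exceptional sequence of maximal length. Its right orthogonal $\cA$ is nonzero, and there is a semi-orthogonal decomposition
\[
\Db(X)=\langle\cA,\cL_1,\dots,\cL_{11}\rangle .
\]
\end{thm}

\begin{proof}
We have $\RHom(\cL_i,\cL_i)=H^\bullet(X,\cO_X)=\CC$. It remains to show for $i<j$ that $\cN=\cL_i\otimes\cL_j^{-1}$ is acyclic.

If $(i,j)$ is not one of the pairs \eqref{eFive}, then $d_i-d_j\in\{0,1\}$ and $y_i-y_j$ is a good root by Lemma \ref{lDifferences}. So Proposition \ref{pVanishing} applies to $\cN$.

For the five pairs \eqref{eFive} we use the exact sequence
\[
0\longrightarrow\cN\longrightarrow\cN(L_0)\longrightarrow\cN(L_0)|_{L_0}\longrightarrow0,
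\]
in which $L_0\simeq\PP^1$. If $(i,j)=(6,11)$, the surjection is $\cO_X\to\cO_{L_0}$. This is an isomorphism on cohomology, so $\cN$ is acyclic. For the other four pairs, in the order of \eqref{eFive}, the class $\alpha=D_i-D_j+D_{11}$ of $\cN(L_0)$ is
\[
y_{11}-y_7,\qquad y_{11}-y_8,\qquad y_9-y_6,\qquad y_{10}-y_6 .
\]
Each of these is a good root by Lemma \ref{lDifferences}, so $\cN(L_0)$ is acyclic by Proposition \ref{pVanishing}. Each has last coordinate $\frac12$, so $\alpha\cdot L_0=-(\alpha,2e_8)=-1$. Thus $\cN(L_0)|_{L_0}\simeq\cO_{\PP^1}(-1)$ is acyclic too, and hence so is $\cN$.

The sequence is therefore exceptional. An exceptional sequence on a smooth projective variety generates an admissible subcategory \cite[Thm.~3.2]{Bondal}, which gives the decomposition. By Proposition \ref{pBound} the length is maximal and $\cA\ne0$.
\end{proof}

\begin{remark}
The counterexample to the Nonvanishing Conjecture follows as in \cite{BBS}. The Hochschild homology of $X$ has total dimension $\sum h^{p,q}(X)=11$. It is additive in semi-orthogonal decompositions \cite{Kuz}, and each $\cL_i$ contributes one dimension. So the nonzero admissible subcategory $\cA$ has $\mathrm{HH}_\bullet(\cA)=0$.
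\end{remark}

\begin{remark}
Proposition \ref{pVanishing} does not hold for all roots. By \cite[Sect.~4]{BBS} there are fifty elliptic curves of degree $1$ on $X$, and each has intersection numbers $3,1,1,0,0$ with the $M_k$, in some order. By \eqref{eSquares} their classes are of the form $K+\alpha$ for roots $\alpha$ with $|\alpha_V|^2=\frac65$. Two such classes occur as differences in the sequence of \cite{BBS}, which has nine terms of degree $0$ and two of degree $1$. None occurs in \eqref{eTable}. This is why we need no information about the elliptic curves, and why nine of our bundles can be chosen freely within their numerical classes.
\end{remark}

\begin{thebibliography}{BHPV}

\bibitem[AO]{AO} V.~Alexeev and D.~Orlov, \emph{Derived categories of Burniat surfaces and exceptional collections}, Math. Ann. \textbf{357} (2013), 743--759.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

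\bibitem[BBKS]{BBKS} C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov and P.~Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. \textbf{17} (2015), 1569--1592.

\bibitem[BBS1]{BBS} C.~B\"ohning, H.-C.~Graf von Bothmer and P.~Sosna, \emph{On the derived category of the classical Godeaux surface}, Adv. Math. \textbf{243} (2013), 203--231; arXiv:1206.1830.

\bibitem[BBS2]{BBS2} C.~B\"ohning, H.-C.~Graf von Bothmer and P.~Sosna, \emph{On the Jordan--H\"older property for geometric derived categories}, arXiv:1211.1229.

\bibitem[Bon]{Bondal} A.~I.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[Bou]{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[Cou]{Coughlan} S.~Coughlan, \emph{Enumerating exceptional collections of line bundles on some surfaces of general type}, arXiv:1402.1540.

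\bibitem[GS]{GS} S.~Galkin and E.~Shinder, \emph{Exceptional collections of line bundles on the Beauville surface}, arXiv:1210.3339.

\bibitem[GO]{GO} S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES \textbf{117} (2013), 329--349.

\bibitem[HP]{HP} L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011), 1230--1280.

\bibitem[Kra]{Krah} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[KLP]{KLP} A.~Kuznetsov, S.~Liu and A.~Perry, \emph{Inducing t-structures on semiorthogonal components}, arXiv:2606.26193.

\bibitem[SSvL]{SSvL} M.~Sch\"utt, T.~Shioda and R.~van Luijk, \emph{Lines on Fermat surfaces}, J. Number Theory \textbf{130} (2010), 1939--1963.

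\bibitem[Ser]{Serre} J.-P.~Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem[Via]{Vial} C.~Vial, \emph{Exceptional collections, and the N\'eron--Severi lattice for surfaces}, arXiv:1504.01776.

\end{thebibliography}

\end{document}
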